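\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}}
\def\Sym{\mathop{\rm Sym}\nolimits}
\def\cT{{\mathcal T}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Qm{{\mathbb Q}}
\def\gJ{{\mathfrak J}}
\def\P{{\bf P}}

\begin{document}

\title{\bf Positivity of Legendrian Thom polynomials\\ by hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification.} 14C17, 14M15, 14N15, 57R45.}
\footnotetext{{\it Key words and phrases.} Legendre singularities, Thom polynomials,
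jet bundles, Schubert varieties, multidegrees.}}

\begin{abstract}
Mikosz, Pragacz and Weber found a one-parameter family of bases in which
all Legendrian Thom polynomials expand nonnegatively. We give a short proof
of their theorem. The Taylor coefficients of the jet are set to zero one at
a time, in an order compatible with a Borel group, until only Schubert
varieties remain. The argument needs no transversality theorem, no global
generation and no duality. It also gives a sharper statement: the coefficient
of each Schubert class is a sum of products of weights of the jet space.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the {\it positivity}
theorem for Legendrian Thom polynomials. These polynomials were studied by
Kazarian \cite{Ka}. Positivity of Thom polynomials was established for
singularities of maps in \cite{PW}, for Lagrange singularities in \cite{MPW1},
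and for Legendre singularities by Mikosz, Pragacz and Weber in \cite{MPW}.
See \cite{P2} for a survey, and \cite{FM} for recent computations which use
one of the positive bases.

Our goal is the main result of \cite{MPW}, namely Theorems 8 and 10
there.\footnote{Numbers of statements and sections of \cite{MPW} refer to the
arXiv version.} They appear below as Theorems \ref{main} and \ref{family}.
The only earlier proof known to us is the original one, which is also the one
reported in \cite{P2}. It writes each coefficient as an intersection number
with a cell of an opposite decomposition of a Lagrange Grassmann bundle. The
singularity class is then moved by a general section of the jet bundle. A
variant of Kleiman's theorem \cite{Kl} is proved on each Schubert stratum, and
a dimension count combines the strata.

In the present proof nothing is moved, and the only operation is
{\it restriction to a hyperplane}. A Borel group $B$ acts on the space of jets.
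The action is not linear, but it preserves a complete flag of linear subspaces
(Lemma \ref{flag}). When the class of a $B$-invariant variety is restricted to
the next member of this flag, it either becomes the class of an effective
$B$-invariant cycle or gets multiplied by a weight. At the bottom of the flag
we are in the Lagrangian Grassmannian, where the irreducible $B$-invariant
varieties are the Schubert varieties. This proves Theorem \ref{weights}, and
the results of \cite{MPW} follow by reading off the weights.

The recursion on hyperplanes is not new. For torus-invariant subvarieties of a
vector space it is a standard way to see that {\it multidegrees}, which go back
to Joseph \cite{Jo}, are sums of products of weights. See Knutson and
Zinn-Justin \cite[Sect.~1.3]{KZ1}, and \cite{KZ2} for its use with
Borel-invariant hyperplanes. Reducing to Borel-invariant cycles, one weight at
a time, is also the mechanism of Graham's positivity theorem \cite{Gr} and of
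its refinement in \cite{GX}. What we add is the observation that the recursion
can be run in the Legendrian jet bundle, and that it then produces the Schubert
expansion directly.

Sections \ref{classes} and \ref{bundle} recall the setting of \cite{MPW}.
Section \ref{pos} contains the whole argument. In Section \ref{bases} we
specialize it to the bases of \cite{MPW}, and in Section \ref{examples} we run
it on two examples. The Appendix, which is not used in the proof, compares two
descriptions of the basis and recovers the intersection theorem
\cite[Theorem 5]{MPW}.

\section{Legendre singularity classes}\label{classes}

Fix $n\ge 1$ and $k\ge 2$. We use coordinates $(x,y)$ on
$\C^{2n}=\C^n\oplus\C^n$ and the symplectic form $\omega=\sum dx_i\wedge dy_i$.
For $h\le n$ let $F_h$ be the span of the first $h$ basis vectors, so that
$F_n=\{y=0\}$. Let $LG$ be the Grassmannian of Lagrangian subspaces of
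$\C^{2n}$.

Let $J$ be the vector space spanned by the monomials in $x_1,\dots,x_n$ of
degrees $3,\dots,k+1$. The assignment
$$
f\mapsto L_f=\{(x,df(x))\}
$$
identifies $J$ with the set of $k$-jets of Lagrangian submanifolds tangent to
$F_n$ at the origin. Thus $LG\times J$ parametrizes pairs of Lagrangian jets,
the first linear and the second tangent to $F_n$. Lagrangian germs correspond
to Legendrian germs in $\C^{2n+1}$, with the contact form
$du-\frac12\sum(y_i\,dx_i-x_i\,dy_i)$. As in \cite[Sect.~2]{MPW}, a
{\it Legendre singularity class} is a closed algebraic subset
$$
\Sigma\subset LG\times J
$$
which is invariant under holomorphic contactomorphisms. We make no stability
assumption.

Only a small part of this invariance will be needed. Let $B$ be the group of
linear automorphisms of $\C^{2n}$ which preserve the flag $F_\bullet$ and
multiply $\omega$ by a constant $c\neq0$. Each $g\in B$ has the form
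\begin{equation}\label{g}
g(x,y)=(Mx+Sy,\ c\,{}^tM^{-1}y)\,,\qquad M\ \hbox{upper triangular}.
\end{equation}
Since $g$ preserves $F_n$, we have $gL_f=L_{g\cdot f}$ on the level of jets,
for a unique $g\cdot f\in J$. So $B$ acts algebraically on $LG\times J$. The map
$g$ lifts to the contactomorphism $(x,y,u)\mapsto(g(x,y),cu)$. Hence
{\it every Legendre singularity class is $B$-invariant}.

The group $B$ is the product of the scalars and a Borel subgroup of $Sp(2n)$.
In particular it is connected. By the Bruhat decomposition it has finitely many
orbits in $LG$, and their closures are the Schubert varieties
$$
\Omega_I=\{L\in LG:\ \dim(L\cap F_{n+1-i_j})\ge j\ \hbox{ for } j=1,\dots,l\}\,.
$$
Here $I=(n\ge i_1>\dots>i_l>0)$ is a strict partition, and $\Omega_I$ has
codimension $|I|$ (see \cite[Sect.~6]{P1}). An irreducible closed $B$-invariant
subset of $LG$ is a finite union of orbit closures, so it is one of the
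$\Omega_I$.

\section{The jet bundle}\label{bundle}

Let $\alpha_1,\dots,\alpha_n,\xi$ be line bundles on a nonsingular irreducible
variety $X$, and put
$$
W=\alpha_1\oplus\dots\oplus\alpha_n\,,\qquad V=W\oplus(W^*\otimes\xi)\,.
$$
Let $T\subset B$ be the torus defined by $S=0$ and $M$ diagonal. It acts
linearly on $J$, by $f\mapsto c\,f\circ M^{-1}$. The transition functions of the
$\alpha_i$ and of $\xi$, taken as the entries of $M$ and as $c$, define a
principal $T$-bundle on $X$. For a $T$-variety $Y$ we denote by $Y(W,\xi)\to X$
the associated bundle. It is Zariski-locally trivial, with fiber $Y$.

For $Y=LG$ this gives the Lagrange Grassmann bundle $\tau:LG(V,\omega)\to X$.
For $Y=LG\times J$ it gives the {\it jet bundle}
$$
\gJ=\tau^*\Big(\bigoplus_{d=3}^{k+1}\Sym^d(W^*)\otimes\xi\Big)\,,
$$
a vector bundle on $LG(V,\omega)$. We identify the cohomology of any vector
bundle on $LG(V,\omega)$ with $H^*(LG(V,\omega),\Z)$ by
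pull-back.\footnote{Section \ref{pos} can be read equally well in the Chow ring.}
The object of study is the class
$$
[\Sigma(W,\xi)]\in H^*(\gJ,\Z)=H^*(LG(V,\omega),\Z)\,.
$$
We abbreviate
$$
e_I=[\Omega_I(W,\xi)]\,.
$$
In \cite{MPW} this class is written $[\Omega_I(F^+_\bullet,\xi)]$. By the
Leray--Hirsch theorem, the $e_I$ form a basis of $H^*(LG(V,\omega),\Z)$ over
$H^*(X,\Z)$.

\section{Positivity in the jet bundle}\label{pos}

List the monomials spanning $J$ as $m_1,\dots,m_N$, by increasing degree and,
within each degree $d$, lexicographically from $x_1^d$ to $x_n^d$. Each
monomial $m_r=x_1^{j_1}\cdots x_n^{j_n}$ determines a direct summand
$\xi\otimes\alpha_1^{-j_1}\otimes\dots\otimes\alpha_n^{-j_n}$ of $\gJ$. We call
its first Chern class
\begin{equation}\label{w}
w_r=c_1(\xi)-j_1c_1(\alpha_1)-\dots-j_nc_1(\alpha_n)
\end{equation}
the {\it weight} of $m_r$. For $K\subset\{1,\dots,N\}$ put
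$w_K=\prod_{r\in K}w_r$.

Everything will be deduced from the following statement. It assumes no
positivity of the line bundles.

\begin{theorem}\label{weights}
Let $\Sigma\subset LG\times J$ be a closed $B$-invariant subset, for instance a
Legendre singularity class. There are nonnegative integers $\gamma_{I,K}$,
independent of $X$ and of the line bundles, such that
$$
[\Sigma(W,\xi)]=\sum_{I,K}\gamma_{I,K}\ e_I\,w_K\,.
$$
\end{theorem}

The proof descends along the flag
$$
J=J_0\supset J_1\supset\dots\supset J_N=0\,,\qquad
J_r={\rm span}(m_{r+1},\dots,m_N)\,.
$$

\begin{lemma}\label{flag}
Each $J_r$ is $B$-invariant.
\end{lemma}
\proof
Let $0\ne f\in J_r$, let $f_d$ be its homogeneous part of lowest degree, and
let $g$ be as in (\ref{g}). The submanifold $gL_f$ consists of the points
$$
x'=Mx+S\,df(x)\,,\qquad y'=c\,{}^tM^{-1}df(x)\,.
$$
Since $d\ge3$, we have $x=M^{-1}x'+O(|x'|^2)$. Therefore
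$y'=c\,{}^tM^{-1}df_d(M^{-1}x')+O(|x'|^d)$, that is,
$$
g\cdot f=c\,f_d\circ M^{-1}+(\hbox{terms of degree}>d)\,.
$$
Composition with $M^{-1}$ replaces $x_i$ by a linear combination of
$x_i,\dots,x_n$. So it sends each monomial to a combination of itself and later
monomials. The monomials of degree $>d$ also come later than those of $f_d$.
Hence $g\cdot f\in J_r$.
\qed

\medskip

We also recall how a cycle restricts to a divisor
\cite[Sect.~2.3, 2.6 and 19.2]{Fu}. Let $i:D\hookrightarrow E$ be a nonsingular
hypersurface in a nonsingular variety, and let $Z\subset E$ be closed and
irreducible.
\begin{description}
\item[(a)] If $Z\subset D$, then $i^*[Z]$ is the class of $Z$ in $D$ multiplied
by the first Chern class of the normal bundle of $D$.
\item[(b)] If $Z\not\subset D$, then $i^*[Z]=\sum\mu_j[Z_j]$. Here the $Z_j$ are
the irreducible components of $Z\cap D$ (possibly none), and $\mu_j>0$ is the
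order of vanishing along $Z_j$ of a local equation of $D$ restricted to $Z$.
\end{description}

\noindent{\bf Proof of Theorem \ref{weights}}

\smallskip

The spaces $E_r=(LG\times J_r)(W,\xi)$ form a flag of vector bundles on
$LG(V,\omega)$, from $E_0=\gJ$ to $E_N=LG(V,\omega)$. The hypersurface
$E_r\subset E_{r-1}$ has normal bundle pulled back from $E_{r-1}/E_r$, with first
Chern class $w_r$. Under our identifications, the restriction map from the
cohomology of $E_{r-1}$ to that of $E_r$ is the identity.

For an irreducible closed $B$-invariant subset $Y\subset LG\times J_r$, let
$[Y]_r$ be the class of $Y(W,\xi)$ in $E_r$. We show by descending induction on
$r$ that $[Y]_r$ is a sum, with repetitions allowed, of classes $e_Iw_K$ with
$K\subset\{r+1,\dots,N\}$.

If $r=N$, then $Y$ is a Schubert variety and $[Y]_N=e_I$ for some $I$.

Assume the claim for $r$, and let $Y\subset LG\times J_{r-1}$. If $Y$ lies in
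$LG\times J_r$, then (a) gives
\begin{equation}\label{stepa}
[Y]_{r-1}=w_r\,[Y]_r\,.
\end{equation}
Otherwise (b) gives
\begin{equation}\label{stepb}
[Y]_{r-1}=\sum_j\mu_j\,[Y_j]_r\,,\qquad \mu_j>0\,,
\end{equation}
where the $Y_j$ are the irreducible components of $Y\cap(LG\times J_r)$. This
intersection is $B$-invariant by Lemma \ref{flag}, and so is each $Y_j$, because
$B$ is connected. In both cases the claim for $r-1$ follows.

The theorem is the case $r=0$, applied to the irreducible components of
$\Sigma$, which are again $B$-invariant. By local triviality, the $\mu_j$ can be
computed in $LG\times J$. So the resulting coefficients do not depend on $X$ or
on the line bundles.
\qed

\section{The family of positive bases}\label{bases}

Following \cite[Sect.~7]{MPW}, take $X=\P^n\times\P^n$ with hyperplane classes
$v_1,v_2$, and
$$
\alpha_1=\dots=\alpha_n=\cO(-1,0)\,,\qquad \xi=\cO(-3,1)\,.
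$$
The classes
\begin{equation}\label{basis}
e_{I,a,b}=e_I\,v_1^av_2^b\,,\qquad 0\le a,b\le n\,,
\end{equation}
form a $\Z$-basis of $H^*(LG(V,\omega),\Z)$.

\begin{theorem}[{\cite[Theorem 8]{MPW}}]\label{main}
For every Legendre singularity class $\Sigma$, all coefficients of
$[\Sigma(W,\xi)]$ in the basis $\{e_{I,a,b}\}$ are nonnegative.
\end{theorem}
\proof
By (\ref{w}), a monomial of degree $d\ge 3$ has weight
\begin{equation}\label{wd}
(v_2-3v_1)+d\,v_1=v_2+(d-3)v_1\,.
\end{equation}
So each $w_K$ is a polynomial in $v_1,v_2$ with nonnegative coefficients, and
Theorem \ref{weights} applies.
\qed

\medskip

The one-parameter family comes from the substitution $v_1=pt$, $v_2=qt$. Only
the ratio of $p$ and $q$ matters, so we take them to be integers, with
$q\ne3p$. Geometrically, we now use
\begin{equation}\label{pq}
X=\P^n\,,\qquad \alpha_i=\cO(-p)\,,\qquad \xi=\cO(q-3p)\,,\qquad t=c_1(\cO(1))\,.
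\end{equation}

Let us recall how this model is related to universal classes
(\cite{Ka}, \cite[Sect.~4]{MPW}). The ring $\cL$ of rational Legendrian
characteristic classes is the polynomial ring on a class $s$ of degree one and
classes $a_1,a_3,a_5,\dots$, with $\deg a_i=i$. They are evaluated as
$s=c_1(\xi)$ and $a_i=c_i(W^*\otimes\xi-R)$, where $R$ is the tautological bundle.
For a stable class $\Sigma$, the {\it Legendrian Thom polynomial}
$\cT^\Sigma\in\cL$ is the class whose evaluation is $[\Sigma(W,\xi)]$, and one
takes $n\ge\deg\cT^\Sigma$.

For the data (\ref{pq}), evaluation $\cL\to H^*(LG(V,\omega),\Qm)$ is onto,
because $s$ is a nonzero multiple of $t$ and the $a_i$ generate the rational
cohomology of a fiber. Both sides have the Poincar\'e series
$(1-z)^{-1}\prod_{i\ge1}(1+z^i)$ up to degree $n$. So in these degrees
evaluation is an isomorphism, and the $e_It^i$ form a basis of $\cL$ which
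depends on $p/q$. For a class which is not stable, we understand by
$\cT^\Sigma$ simply the class $[\Sigma(W,\xi)]$.

\begin{theorem}[{\cite[Theorem 10]{MPW}}]\label{family}
Let $p,q\ge0$ and $q\ne3p$. For every Legendre singularity class $\Sigma$, the
Thom polynomial $\cT^\Sigma$ is a nonnegative combination of the classes
$e_It^i$.
\end{theorem}
\proof
A monomial of degree $d\ge3$ now has weight $(q+(d-3)p)\,t$, a nonnegative
multiple of $t$. Apply Theorem \ref{weights}.
\qed

\begin{remark}\rm
Only the degrees $3\le d\le k+1$ occur. Hence, for a class defined on $k$-jets,
the same proof works whenever $q\ge0$ and $q+(k-2)p\ge0$ (and $q\ne3p$). This
range includes negative values of $p$.
\end{remark}

\section{Examples}\label{examples}

In both examples the weights are those given by (\ref{wd}).

\begin{example}\rm
Let $n=k=2$. Then $J$ is the space of binary cubics, and $J_r$ consists of the
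cubics $x_2^rh$. For $0\le r\le3$, let $Y_r\subset LG\times J_r$ be the set of
pairs $(L,x_2^rh)$ such that $h$ vanishes on some line $\ell\subset L\cap F_2$.
The variety $Y_0$ is the singularity class $A_3$.

Let $r\le2$. On $J_{r+1}$ we have $h=x_2h'$, and the equation $h(\ell)=0$ becomes
$x_2(\ell)\,h'(\ell)=0$. The first factor says that $\ell=F_1$. So the section of
$Y_r$ has the two components $\Omega_2\times J_{r+1}$ and $Y_{r+1}$, each of
multiplicity one, and (\ref{stepb}) reads $[Y_r]_r=e_2+[Y_{r+1}]_{r+1}$. Finally
$Y_3=\Omega_1\times\{0\}$, and (\ref{stepa}) gives $[Y_3]_3=v_2e_1$. Therefore
$$
[A_3(W,\xi)]=3e_2+v_2e_1\,,
$$
in agreement with \cite[Sect.~11]{MPW}.
\end{example}

\begin{example}\rm
Let $n=1$, and let $X$ be a product of two projective spaces of large dimension.
The class $A_{k+1}$ is the single point $(F_1,0)\in\P^1\times J$. Every step is of
type (\ref{stepa}), so
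$$
[A_{k+1}(W,\xi)]=v_2\,(v_2+v_1)\cdots(v_2+(k-2)v_1)\ e_1\,.
$$
Thus all the weights (\ref{wd}) do occur. For $k=2,3,4$ these products are the
last coefficients of the Thom polynomials of $A_3$, $A_4$, $A_5$ listed in
\cite[Sect.~11]{MPW}.
\end{example}

\section{Appendix: The opposite Schubert varieties}

In \cite{MPW} the basis $\{e_{I,a,b}\}$ is first defined by duality and then
identified with (\ref{basis}). For completeness we check this identification.

For a strict partition $H$, let $\Omega^-_H\subset LG$ be the opposite Schubert
variety of dimension $|H|$. It is $T$-invariant. We use the following standard
facts \cite{Ri}. The intersection $\Omega_I\cap\Omega^-_H$ is empty unless
$I\subset H$. In that case it has dimension $|H|-|I|$, and for $I=H$ it is one
transverse point. For a closed irreducible $\sigma\subset X$, put
$$
Z_{H,\sigma}=\Omega^-_H(W,\xi)\cap\tau^{-1}(\sigma)\,.
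$$
The closures of the cells $Z^-$ of \cite{MPW} are of this form.

We have $\tau_*(e_I\cdot[\Omega^-_H(W,\xi)])=\delta_{I,H}$. Indeed, for $|I|<|H|$
this class has negative degree. For $|I|\ge|H|$ the two varieties are disjoint
unless $I=H$, and then they meet transversally along a section of $\tau$. For
$X=\P^n\times\P^n$ and $\sigma=\P^{a'}\times\P^{b'}$, the projection formula now
gives
$$
\int e_{I,a,b}\cdot[Z_{H,\sigma}]=\delta_{I,H}\,\delta_{a,a'}\,\delta_{b,b'}\,.
$$
This is the required duality.

Theorem \ref{weights} also contains the intersection theorem on which the proof
in \cite{MPW} rests. Here $X$ and the line bundles are as in Section
\ref{bundle}, and $\pi:\gJ\to LG(V,\omega)$ is the projection.

\begin{proposition}[{cf.\ \cite[Theorem 5]{MPW}}]
If $\gJ$ is globally generated, then
$[\Sigma(W,\xi)]\cdot[\pi^{-1}(Z_{H,\sigma})]$ is the class of a nonnegative cycle.
\end{proposition}
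\proof
By Theorem \ref{weights}, it is enough to treat $w_Ke_I\cdot[Z_{H,\sigma}]$ on
$LG(V,\omega)$. The varieties $\Omega_I(W,\xi)$ and $Z_{H,\sigma}$ meet properly,
since they do so in each fiber over $\sigma$. So their product is the class of a
nonnegative cycle \cite[Sect.~8.2]{Fu}. Each $w_r$ is the first Chern class of a
direct summand of $\gJ$, hence of a globally generated line bundle. Multiplying
by such a class preserves the classes of nonnegative cycles.
\qed

\end{document}
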